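# A short proof of the quiver presentation of the stylic algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abram, Reutenauer and Saliola found a complete system of primitive orthogonal idempotents and a quiver presentation for the algebra of the stylic monoid. We prove their theorem in full, directly from the definition of column insertion. One vanishing rule gives a basis of the algebra, the orthogonality of the idempotents and the images of the arrows. Paths then map to basis elements, which determines the relations.

## 1. The theorem

Let $A$ be a finite totally ordered alphabet. A *column* is a subset of $A$, and $\Gamma$ denotes the set of columns. To *insert* a letter $a$ into a column $\gamma$, remove the least letter of $\gamma$ that is $\ge a$, if there is one, and then add $a$. The removed letter is said to be *bumped*. The resulting column is written $a\cdot\gamma$.

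The *stylic monoid* $M=\mathrm{Styl}(A)$ of Abram and Reutenauer [AR] is the monoid of maps $\Gamma\to\Gamma$ generated by these insertions. A word stands for its image in $M$, and a column also stands for the product of its letters in decreasing order. Juxtaposition always denotes a product, and a dot denotes the action on columns. Thus $xy\cdot\gamma=x\cdot(y\cdot\gamma)$.

Let $k$ be a nonzero commutative ring, and let $R=kM$. For $\gamma\in\Gamma$, put
$$
p_\gamma=\prod_{a\notin\gamma}^{\nearrow}(1-a),\qquad e_\gamma=p_\gamma\,\gamma ,
$$
where the factors of $p_\gamma$ are in increasing order of $a$.

The quiver $Q$ has vertex set $\Gamma$. Suppose that $c\notin\gamma$ and that $\gamma$ has a letter smaller than $c$. Let $b$ be the largest such letter. Then $Q$ has an arrow
$$
\gamma\xrightarrow{\ c\ }\delta,\qquad \delta=(\gamma\setminus\{b\})\cup\{c\},
$$
and these are all the arrows. An arrow replaces a letter by a larger one, so $Q$ has no oriented cycles.

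A path is determined by its source $\gamma$ and the word $u$ formed by its labels. We denote it by $(\gamma,u)$. Let $kQ$ be the path algebra, with paths composed from left to right, and let $F$ be the ideal generated by the arrows. Define a linear map $\varphi:kQ\to R$ by
$$
\varphi\bigl(\gamma_0\xrightarrow{c_1}\gamma_1\xrightarrow{c_2}\cdots\xrightarrow{c_l}\gamma_l\bigr)
=e_{\gamma_0}c_1e_{\gamma_1}c_2\cdots c_le_{\gamma_l}\qquad(l\ge0).
$$

**Theorem** (Abram–Reutenauer–Saliola).

1. *The $e_\gamma$ are nonzero orthogonal idempotents with sum $1$, and $e_\gamma Re_\gamma=ke_\gamma$. They are primitive if $k$ has no idempotents other than $0$ and $1$, for instance if $k$ is $\mathbb Z$ or a field.*
2. *The map $\varphi$ is a surjective algebra homomorphism, and $\varphi(\gamma,u)=e_\gamma u$.*
3. *The kernel of $\varphi$ is spanned by the differences of paths $(\gamma,u)-(\gamma,v)$ such that $\gamma u=\gamma v$ in $M$.*
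4. *The kernel is admissible: $F^m\subseteq\ker\varphi\subseteq F^2$ for some $m$. In particular, if $k$ is a field, then $Q$ is the quiver of $k\,\mathrm{Styl}(A)$.*

### Previous work

The theorem combines Theorems 3.1, 4.3 and 4.15, Corollary 4.12 and Proposition 4.14 of [ARS], in the numbering of the arXiv version. There it is stated over $\mathbb Z$, and over a field of characteristic $0$ for part 4. I know of no other proof.

The proof in [ARS] uses much of the structure theory developed in [AR]:

- the bijection between $M$ and $N$-tableaux;
- the presentation of $M$;
- left insertion into $N$-tableaux;
- the effect of an anti-automorphism $\theta$ on $N$-tableaux;
- the $\mathscr J$-triviality of $M$.

It also uses Schensted's theorem on decreasing subsequences.

There are several related results. Kudryavtseva and Mazorchuk [KM] constructed primitive orthogonal idempotents, indexed by subsets, for Kiselman's semigroup, of which $M$ is a quotient. Quivers and projective modules of general $\mathscr J$-trivial monoids are described in [DHST, MS1], and Lemma 3 below has the form of their description of projective modules. Integral quiver presentations for $\mathscr R$-trivial semigroups are studied in [Sb]. Simplifying a monoid algebra by a change of basis is the method of [MS2] for the Catalan monoid, generalized in [St].

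### What is new

The contribution is the proof, which uses none of the results just listed. The main steps compare as follows.

| Step | In [ARS] | Here |
|---|---|---|
| Basis of $R$ | $N$-tableaux and the $\mathscr J$-order | Lemma 3 and a count |
| Orthogonality and primitivity | Two inductions on the alphabet, with cases | By-products of the basis and of surjectivity |
| $e_\gamma ce_\delta=e_\gamma c$ | A long inductive computation with extended plactic relations | The unwanted terms vanish by Lemma 3 |
| Surjectivity and kernel | An extended quiver, loop removal, $N$-paths and $\theta$ | Letters lie in the image, and paths map to basis elements |

The basis and the identity $e_\gamma ce_\delta=e_\gamma c$ are due to [ARS], and our admissibility argument is a shortened form of theirs. The proof works over any $k$ at no extra cost.

## 2. Two facts about insertion

For $x\in M$, put $\eta(x)=x\cdot\emptyset$. Then
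$$
\eta(xy)=x\cdot\eta(y),\qquad \eta(\gamma)=\gamma\quad\text{for every column }\gamma .
$$
The facts in this section are elementary or classical (see [AR, Kn]). We prove them so that nothing needs to be cited.

**Lemma 1.** *Let $x\in M$, let $w$ be a word, and let $\gamma,\delta$ be columns.*

*(a) We have $|x\cdot\gamma|\ge|\gamma|$. If $\gamma\subseteq\delta$, then $x\cdot\gamma\subseteq x\cdot\delta$. In particular, $\eta(x)\subseteq x\cdot\delta$.*

*(b) We have $w\cdot\gamma=\gamma$ if and only if all letters of $w$ lie in $\gamma$.*

*(c) If all letters of $w$ lie in $\eta(x)$, then $wx=x$.*

*Proof.* (a) We may assume that $x$ is a letter. The inequality is clear. The inclusion holds because the letter bumped from $\delta$, if it lies in $\gamma$, is also bumped from $\gamma$.

(b) Give the letters positive weights that strictly decrease along $A$. Inserting a letter already present changes nothing. Inserting any other letter strictly increases the total weight of the column.

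(c) By (a), the letters of $w$ lie in every column $x\cdot\delta$. By (b), $w$ fixes each of these columns. ∎

**Lemma 2.** *If inserting $b$ into $\delta$ bumps $c$ and produces $\gamma$, then $\gamma c=b\delta$ in $M$.*

*Proof.* We first check Knuth's relations in $M$:
$$
rts=trs\quad(r\le s<t),\qquad\qquad srt=str\quad(r<s\le t).
$$
If a column $\varepsilon$ meets the interval $[r,t)$, then $rt\cdot\varepsilon=tr\cdot\varepsilon$. Indeed, $r$ then acts only on the part of the column below $t$, and $t$ acts only on the rest. This proves the first relation, since a column contains $s$ once $s$ has been inserted. It also proves the second relation on columns that meet $[r,t)$.

Any other column has the form $\varepsilon=L\cup H$, with the letters of $L$ less than $r$ and those of $H$ at least $t$. Let $H_i$ be $H$ without its $i$ smallest letters, so that $H_i=\emptyset$ if $|H|\le i$. Then
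$$
rt\cdot\varepsilon=L\cup\{r\}\cup H_1,\qquad tr\cdot\varepsilon=L\cup\{r,t\}\cup H_2 .
$$
Inserting $s$ into either column gives $L\cup\{r,s\}\cup H_2$. So both relations hold.

Now write $\delta=\alpha c\beta$ and $\gamma=\alpha b\beta$ as decreasing words, where $b\le c$. The first relation moves $b$ through $\alpha$, one letter at a time. The second then moves $c$ through $\beta$. Hence
$$
b\delta=b\alpha c\beta=\alpha bc\beta=\alpha b\beta c=\gamma c. \qquad ∎
$$

We need two cases. If $c\in\gamma$, then $c$ bumps itself, so Lemmas 2 and 1(c) give
$$
\gamma c=c\gamma=\gamma. \tag{1}
$$
If $\gamma\xrightarrow{c}\delta$ is an arrow that replaces $b$ by $c$, then $c$ is the least letter of $\delta$ that is $\ge b$. Therefore
$$
b\cdot\delta=\gamma\qquad\text{and}\qquad\gamma c=b\delta. \tag{2}
$$

## 3. The vanishing rule

For $x\in M$, put $f_x=p_{\eta(x)}\,x$. By Lemma 1(c), we also have $f_x=e_{\eta(x)}\,x$. Note that $f_\gamma=e_\gamma$.

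**Lemma 3.** *For every column $\gamma$ and every $x\in M$,*
$$
e_\gamma x=\begin{cases}f_{\gamma x}&\text{if }\eta(\gamma x)=\gamma,\\[2pt] 0&\text{otherwise.}\end{cases}
$$

*Proof.* Put $y=\gamma x$, so that $e_\gamma x=p_\gamma y$. The first case is the definition of $f_y$.

By Lemma 1(a), the column $\eta(y)=\gamma\cdot\eta(x)$ contains $\gamma$. So in the second case there is a letter $a\in\eta(y)\setminus\gamma$. Let $w$ be any word, possibly empty, in letters greater than $a$. Such letters never bump $a$, so $a\in w\cdot\eta(y)=\eta(wy)$. Hence $(1-a)wy=0$ by Lemma 1(c). Expanding the factors of $p_\gamma$ to the right of $1-a$ now gives $p_\gamma y=0$. ∎

**Lemma 4.** *The elements $f_x$, for $x\in M$, form a basis of $R$. The $e_\gamma$ are nonzero orthogonal idempotents with sum $1$.*

*Proof.* The identity $\sum_\gamma e_\gamma=1$ holds already for noncommutative polynomials. It is trivial if $A$ is empty. Otherwise, let $a=\min A$, and let $S$ be the corresponding sum for $A\setminus\{a\}$. Then $\sum_\gamma e_\gamma=(1-a)S+Sa$, and $S=1$ by induction.

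Hence $R=\sum_\gamma e_\gamma R$. By Lemma 3, $e_\gamma R$ is spanned by the $f_x$ with $\eta(x)=\gamma$. So the family $(f_x)_{x\in M}$ spans $R$. It has $|M|$ members, and $R$ is free of rank $|M|$ over a commutative ring. It is therefore a basis, and
$$
R=\bigoplus_\gamma e_\gamma R .
$$
Comparing components in $e_\delta=\sum_\gamma e_\gamma e_\delta$ gives $e_\delta^2=e_\delta$ and $e_\gamma e_\delta=0$ for $\gamma\ne\delta$. Finally, $e_\gamma=f_\gamma$ is a basis element, so it is nonzero. ∎

**Lemma 5.** *If $\gamma\xrightarrow{c}\delta$ is an arrow, then $e_\gamma ce_\delta=e_\gamma c$.*

*Proof.* Expanding $p_\delta$ gives
$$
e_\gamma ce_\delta=e_\gamma c\delta+\sum_w\pm\, e_\gamma cw\delta ,
$$
where $w$ runs over the nonempty strictly increasing words in letters outside $\delta$. By (2) and Lemma 1(c), the first term is $p_\gamma b\delta\delta=p_\gamma b\delta=e_\gamma c$.

For each $w$, the column $(\delta w)\cdot\delta$ contains $\delta$ by Lemma 1(a), and differs from $\delta$ by Lemma 1(b). So it has more than $|\delta|=|\gamma|$ letters. By (2) and Lemma 1(a), so does
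$$
\eta(\gamma cw\delta)=\eta(b\delta w\delta)=b\cdot\bigl((\delta w)\cdot\delta\bigr).
$$
Hence $e_\gamma cw\delta=0$ by Lemma 3. ∎

## 4. Proof of the theorem

By Lemma 4, $\varphi$ is a homomorphism of unital algebras. Applying Lemma 5 along a path, from its last arrow to its first, gives $\varphi(\gamma,u)=e_\gamma u$.

**Surjectivity.** Let $\gamma$ be a column and $c$ a letter. There are three cases.

- If $c\in\gamma$, then $e_\gamma c=e_\gamma$ by (1).
- If $c$ is smaller than every letter of $\gamma$, then $\eta(\gamma c)=\gamma\cup\{c\}$. So $e_\gamma c=0$ by Lemma 3.
- Otherwise $c$ labels an arrow leaving $\gamma$, and $e_\gamma c$ is the image of that arrow.

So the image of $\varphi$ contains every letter $c=\sum_\gamma e_\gamma c$. The letters generate $R$, which proves part 2.

**Primitivity.** The only path from $\gamma$ to $\gamma$ is the trivial one, so surjectivity gives $e_\gamma Re_\gamma=ke_\gamma\cong k$. If $e_\gamma$ is a sum of two orthogonal idempotents, then both lie in this ring. One of them is therefore zero when $0$ and $1$ are the only idempotents of $k$. With Lemma 4, this proves part 1.

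**The kernel.** Every path $(\gamma,u)$ satisfies $\eta(\gamma u)=\gamma$. This is clear if $u$ is empty. If $u=cu'$ and the first arrow is $\gamma\xrightarrow{c}\delta$, then (2) and induction on the length give
$$
\eta(\gamma cu')=\eta(b\delta u')=b\cdot\eta(\delta u')=b\cdot\delta=\gamma .
$$
By Lemma 3, it follows that
$$
\varphi(\gamma,u)=f_{\gamma u}. \tag{3}
$$
Thus $\varphi$ maps the basis of paths into the basis $(f_x)$. Its kernel is therefore spanned by the differences of paths with the same image. Two paths $(\gamma,u)$ and $(\gamma',v)$ have the same image exactly when $\gamma u=\gamma'v$ in $M$. Applying $\eta$ to this equality gives $\gamma=\gamma'$. This proves part 3.

**Admissibility.** Since $Q$ is finite and has no oriented cycles, $F^m=0$ for large $m$.

Let $(\gamma,u)$ and $(\gamma,v)$ be distinct paths with $\gamma u=\gamma v$. We must show that both have length at least $2$. Their common image is nonzero, and a path ending at $\delta$ maps into $Re_\delta$. By orthogonality, the two paths end at the same vertex. As there are no cycles, neither is a prefix of the other. In particular, neither has length $0$.

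Suppose that $u$ is a single letter $c$. Then $\gamma v=\gamma c$ fixes the column $\gamma\cup\{c\}$, so all letters of $v$ lie in this column, by Lemma 1(b). The first letter of $v$ labels an arrow leaving $\gamma$, so it is not in $\gamma$. Hence it is $c$, and $u$ is a prefix of $v$. This is a contradiction. By symmetry, $v$ is not a single letter either. Thus $\ker\varphi\subseteq F^2$.

Finally, let $k$ be a field. The ideal $J=\varphi(F)$ is nilpotent and $R/J\cong k^\Gamma$, so $J$ is the radical of $R$. Also $J/J^2\cong F/F^2$. So $\dim e_\gamma(J/J^2)e_\delta$ is the number of arrows from $\gamma$ to $\delta$, which says that $Q$ is the quiver of $R$. This proves part 4. ∎

## 5. Projective modules and Cartan invariants

The two closing propositions of [ARS] also follow. Put $\rho(x)=\{a\in A: xa=x\}$.

**Corollary.** *The modules $e_\gamma R$, $Re_\delta$ and $e_\gamma Re_\delta$ have as bases the $f_x$ with, respectively, $\eta(x)=\gamma$, $\rho(x)=\delta$, and both conditions. In particular, over a field,*
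$$
\dim e_\gamma Re_\delta=\#\{x\in M:\eta(x)=\gamma,\ \rho(x)=\delta\}.
$$

*Proof.* By (3) and surjectivity, each $f_x$ is the image of a path from $\eta(x)$ to some vertex $\delta$. So $f_x\in e_{\eta(x)}Re_\delta$, and it suffices to show that $\delta=\rho(x)$.

Let $a$ be a letter. Lemma 3, applied to $f_xa=e_{\eta(x)}xa$, shows that $f_xa=f_x$ if and only if $xa=x$. Now apply the three cases in the proof of surjectivity to $f_xa=f_xe_\delta a$. If $a\in\delta$, this element equals $f_x$. Otherwise it is zero or lies in $Re_\varepsilon$ for some $\varepsilon\ne\delta$, so it differs from $f_x$. Hence $\delta=\rho(x)$. ∎

In [ARS] the column $\rho(x)$ is written $\theta(\eta(\theta(x)))$, where $\theta$ is the anti-automorphism that reverses the alphabet. The two agree because $\eta(x)=\{a:ax=x\}$, which follows from Lemma 1(c) and the fact that $a\in\eta(ax)$.
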